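# Distribution and separation of timed automata: where decidability ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether the shared clocks of a network of timed automata can be eliminated. This holds for two deterministic automata with one shared clock and one rendezvous. The method also settles two open problems: deterministic separability of timed languages and recognisable separability of automatic relations are both undecidable. In discrete time we prove a Zielonka theorem, which characterises and decides distributability for any number of processes.

## 1. Introduction

A distributed real-time system has private clocks, and its processes exchange information only when they synchronise. Can one decide whether a global specification has such an implementation, with no bound on the size of the implementation? The question has an *exact* form, in which the behaviour is prescribed. It also has a *separation* form, in which one language must be accepted and another rejected.

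A timed automaton [1] is *deterministic* if it has no silent edges and any two edges with the same source and label have disjoint guards. A relation on words is *automatic* if a finite automaton reading both words synchronously accepts it. It is *recognisable* if it is a finite union of products of regular languages.

### Previous results

* **Without time.** Zielonka [16] proved that a regular language has a deterministic distributed implementation exactly when it is closed under commuting independent actions.
* **Shared clocks.** Balaguer and Chatain [2] asked when a network $A_1\parallel A_2$, in which $A_2$ reads clocks of $A_1$, can do without shared clocks. They gave a sufficient condition and a PSPACE lower bound. They proved membership in PSPACE when $A_2$ has no silent edges and at most one edge per location and label. That restriction excludes branching on a clock value while reading a given letter. The general case remained undecided.
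* **Timed separation.** Clemente, Lasota and Piórkowski [6] proved that separability of two timed automata by a deterministic one is decidable when the separator's number of clocks is fixed. They left the unrestricted problem open. Determinisability of nondeterministic timed automata is undecidable [10, 15], but this does not settle separability.
* **Automatic relations.** Recognisability of an automatic relation is decidable [5]. Barceló, Figueira and Morvan [3] showed that separability by a recognisable relation is equivalent to colourability of an automatic graph by finitely many regular sets. They proved undecidability for each fixed number $k\ge2$ of colours and left the unrestricted problem open. Cuvelier and Morvan [7] classified the corresponding problems for every fixed finite target structure.

### New results

An *implementation* of $A_1\parallel A_2$ is a network $A_1'\parallel A_2'$ without shared clocks. It has the same local actions and finitely many synchronisation labels, each of which is renamed to an original label when behaviours are compared.

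**Theorem 1.** *Eliminability of shared clocks is undecidable. From a counter machine $M$ one can compute a network of two deterministic timed automata, with one shared clock and one shared action $c$ that ends the run, such that the following hold.*

*(a) If $M$ halts, the network has a deterministic, strongly timed bisimilar implementation. This implementation copies no clocks and meets all the requirements of [2].*

*(b) If $M$ does not halt, the network has no weakly timed bisimilar implementation, even with nondeterminism, silent edges, rational constants, diagonal guards and copying of clocks at synchronisations. Nor does any deterministic implementation with global final states accept exactly the network's timed words ending in $c$.*

*Moreover, no computable function bounds the number of clocks that an implementation needs.*

**Theorem 2.** *Separability of two timed automata by a deterministic timed automaton is undecidable. This holds for unambiguous automata without silent edges.*

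**Theorem 3.** *Separability of two automatic relations by a recognisable relation is undecidable, even for length-preserving relations. So is regular colourability of automatic graphs.*

**Theorem 4.** *In discrete time, for any number of processes, a regular language is distributable if and only if independent actions commute and its communication complexity across every split of the processes is bounded (conditions G1 and G2 in Section 6). This is decidable, and an implementation can be computed.*

| | Exact | Separation |
|---|---|---|
| Dense time | undecidable (Theorem 1) | undecidable for one process (Theorem 2) |
| Discrete time | decidable (Theorem 4) | undecidable for two processes (Theorem 3) |

The three undecidability proofs face a common obstacle. To defeat every finite implementation, we need many observers that all accept a common input. Each observer checks only a small part of that input, so a proposed computation can cheat in the parts that nobody checks. We therefore force the input to *enumerate all ways of linking the observers together*. One of these ways links the actual observers into a chain without gaps, and along that chain cheating is impossible.

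## 2. A population of monitors

A *counter machine* $M$ has a finite control and four counters, initially 0. The control state and the equalities among the counters determine whether $M$ halts. If it does not halt, they determine a counter to increment and the next state.

Halting is undecidable. Indeed, normalise a Minsky machine [12] so that each step changes one of its two counters by $\pm1$, and count the increments and decrements of each counter separately.

A *value* is a number in $[0,1)$. The symbol $\top$ is greater than every value. A *command* has one of the forms
$$\mathsf{new}(d),\qquad \mathsf{look}(d,e),\qquad \mathsf{move}(d,e,f),$$
where $d$ is a value and $e,f$ are values or $\top$.

A *monitor* has three parts:

* a fixed value $\alpha$, its *name*;
* a *pointer* $s$, which is a value or $\top$;
* a *test*, which is either *finished* or is a configuration of $M$ whose counters hold values.

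To *restart* the test is to put $M$ in its initial state with all counters equal to $\alpha$. Each live monitor reacts to commands as follows.

1. **$\mathsf{look}(d,e)$.** Die if $d=\alpha$ and $e\ne s$. Otherwise, suppose the test is about to increment a counter holding $d$. If $d<e<\top$, write $e$ in that counter and go to the next control state. If not, declare the test finished.
2. **$\mathsf{move}(d,e,f)$.** Die if the test is unfinished or if $e<\alpha<f$. If $d=\alpha$, die unless $s=e$, and set $s:=f$. If $d<\alpha$, die unless $s=\top$, and set $s:=\alpha$. In every surviving case, restart the test.
3. **$\mathsf{new}(d)$.** Die if $d=\alpha$ or $s\ne\top$. Otherwise set $s:=\alpha$ and restart the test.

Initially there are no monitors. After the existing monitors have reacted to $\mathsf{new}(d)$, a monitor is created with name $d$, pointer $d$ and a restarted test.

Live monitors have distinct names, and they do not interact. A test in which $M$ has halted remains unfinished.

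**Lemma 5.**
*(a) If $M$ halts within $H\ge1$ steps, then at most $H+1$ monitors are alive after any command sequence.*

*(b) Suppose $M$ does not halt within $4k$ steps, and let $\alpha_1,\dots,\alpha_k$ be distinct values. Then some command sequence uses only these values and $\top$, creates exactly one monitor with each name, and kills no monitor.*

*Proof.* (a) Suppose $H+2$ monitors are alive. Consider the $\mathsf{new}$ that created the youngest of them, and the preceding $\mathsf{new}$. Let $I_0$ be the interval of commands strictly between the two.

The other monitors have names $\alpha_0<\dots<\alpha_H$ and pointers $s_0,\dots,s_H$. They are alive throughout $I_0$. By rule 3, $s_i=\alpha_i$ at the start of $I_0$ and $s_i=\top$ at its end.

We construct intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_H$ such that:

* $s_i=\alpha_i$ at the start of $I_i$, and $s_i=\top$ at its end;
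* $s_j=\alpha_{j+1}$ throughout $I_i$, for all $j<i$.

Given $I_i$ with $i<H$, take the last command in it just before which $s_i<\alpha_{i+1}$. This command must be $\mathsf{move}(\alpha_i,e,f)$ with $e<\alpha_{i+1}\le f$. Monitor $\alpha_{i+1}$ survives it, so $f=\alpha_{i+1}$. The command therefore sets both $s_i$ and $s_{i+1}$ to $\alpha_{i+1}$.

Since $s_i$ ends at $\top$, the interval $I_i$ contains a later $\mathsf{move}$ whose first argument is at most $\alpha_i$. Take the first one. Until that command $s_i$ is unchanged. Just before it $s_{i+1}=\top$, because monitor $\alpha_{i+1}$ survives. Let $I_{i+1}$ consist of the commands strictly between these two moves.

The move preceding $I_H$ restarts the test of monitor $\alpha_0$. Until the next move, every command $\mathsf{look}(\alpha_j,e)$ with $j<H$ has $e=\alpha_{j+1}$, because monitor $\alpha_j$ survives. So the test follows the true run of $M$, with the number $j$ represented by $\alpha_j$. That run increments only counters below $H$, so the test cannot finish. The next move kills monitor $\alpha_0$, a contradiction.

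(b) Begin with $\mathsf{new}(\alpha_1)$. Suppose the first $m<k$ monitors are alive and the last command was a $\mathsf{new}$. List their names as $\beta_1<\dots<\beta_m$, with pointers $s_i=\beta_i$, and put $\beta_{m+1}=\top$. While some pointer differs from $\top$, perform the following two steps.

First, repeat the sequence $\mathsf{look}(\beta_1,s_1),\dots,\mathsf{look}(\beta_m,s_m)$ until all tests are finished. The pointers are fixed during this step. Hence each test follows the true run of $M$, representing $0,1,2,\dots$ by a strictly increasing sequence of names. It makes fewer than $4k$ increments, so it never reaches a halting configuration. Each repetition advances or finishes every unfinished test, so this step terminates.

Second, take the largest $i$ with $s_i\ne\top$, say $s_i=\beta_j$, and issue $\mathsf{move}(\beta_i,\beta_j,\beta_{j+1})$. No monitor dies, and $(s_1,\dots,s_m)$ increases lexicographically.

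Eventually every pointer is $\top$. All monitors then survive $\mathsf{new}(\alpha_{m+1})$. ∎

## 3. Timed monitors and Theorem 2

We encode values as fractional parts of times, a standard device [1, 9]. The *phase* of a time is its fractional part. Let
$$\Delta=\{\mathsf{new}_0,\mathsf{new}_1,\mathsf{look},\mathsf{move},\mathsf{arg}_1,\mathsf{arg}_2,\sharp\}.$$

Every timed word over $\Delta$ spells a command sequence. Each event labelled $\mathsf{new}_j$, $\mathsf{look}$ or $\mathsf{move}$ is a command, and its phase is the argument $d$. The arguments $e$ and $f$ are the phases of the last $\mathsf{arg}_1$ and the last $\mathsf{arg}_2$ since the preceding command, or $\top$ if there is no such event. A monitor created by $\mathsf{new}_j$ has *colour* $j$.

At time $t$, a clock with value $x$ *stores* the phase of $t-x$. A reference clock $z$ stores 0. At every event, each storing clock that equals 1 is reset. This *refresh* does not change what it stores.

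A *timed monitor* keeps its name, pointer, four counters and two pending arguments in eight clocks. The finite control records which clock holds which item, so copying an item needs no clock operation. Storing the current phase is a reset. The timed monitor follows rules 1–3. It also dies at any event at which $z$, or a clock it is using, exceeds 1.

This is a deterministic timed automaton. After the refresh, all relevant clocks lie in $[0,1)$, the current phase is $z$, and a clock $x$ stores $(z-x)\bmod 1$. Every comparison required by the rules is therefore determined by the order of the clocks and by which of them are zero. The order changes only at resets, so the finite control can maintain it using comparisons with 0 and 1.

Each live timed monitor is in the same state as the corresponding monitor of Section 2. In particular, live timed monitors have distinct names.

Let $c$ be a new letter. For $j\in\{0,1\}$, let $L_j$ consist of the timed words $u\,(c,t)$, with $u$ over $\Delta$, such that some timed monitor of colour $j$ is alive after $u$ and its name clock equals 1 at time $t$.

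At most one monitor can witness this condition, so $L_0$ and $L_1$ are disjoint. Each is accepted by an unambiguous timed automaton, which guesses the creation event and runs that one monitor.

**Lemma 6.**
*(a) If $M$ halts, one deterministic timed automaton can run all live timed monitors. In particular, $L_0$ is accepted by a deterministic timed automaton.*

*(b) Suppose $M$ does not halt within $4k$ steps, and let $\alpha_1,\dots,\alpha_k\in(0,1)$ be distinct. Then there are an integer $n$ and timed words $u_\kappa$, for $\kappa\in\{0,1\}^k$, with these properties:*

* *each $u_\kappa$ starts with $(\sharp,1)$, ends with $(\sharp,n)$, and uses only the phases $0,\alpha_1,\dots,\alpha_k$;*
* *for $\gamma\in(0,1)$, we have $u_\kappa(c,n+\gamma)\in L_j$ if and only if $\gamma=\alpha_i$ and $\kappa_i=j$ for some $i$.*

*Proof.* (a) By Lemma 5(a), it suffices to keep $H+1$ copies of the timed monitor and reuse the dead ones.

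(b) Spell the sequence of Lemma 5(b), one letter per time unit, starting after time 1. Give monitor $\alpha_i$ colour $\kappa_i$. Choose an integer $n$ after the last letter. Put $\sharp$ at every remaining time in $[1,n]$ whose phase is 0 or some $\alpha_i$. Every clock in use is then refreshed on time, so all $k$ monitors survive. The name clock of monitor $\alpha_i$ next equals 1 at time $n+\alpha_i$. ∎

**Proof of Theorem 2.** If $M$ halts, $L_0$ itself is a deterministic separator.

Suppose $M$ does not halt, and let $S$ be a deterministic separator. We may assume that $S$ is complete and has no diagonal guards, since their standard elimination [4] preserves determinism. Let $S$ have $\ell$ locations and $m$ clocks, with all constants at most an integer $C$.

After reading $u_\kappa$, each clock either exceeds $C$ or takes one of at most $(k+1)(C+1)$ values. Values above $C$ are indistinguishable. So the words $u_\kappa$ lead to at most
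$$\ell\,\big((k+1)(C+1)+1\big)^m$$
distinguishable configurations. For large $k$ this is less than $2^k$.

Hence there are $\kappa,\kappa'$ that lead to indistinguishable configurations although $\kappa_i\ne\kappa'_i$ for some $i$. Appending $(c,n+\alpha_i)$ gives one word of $L_0$ and one word of $L_1$ on which $S$ gives the same answer. This is a contradiction. ∎

**Corollary 7.** *Determinisability of unambiguous timed automata is undecidable. It is also undecidable whether a timed automaton has a uniformly bounded number of accepting runs per word.*

*Proof.* The language $L_0$ is deterministic exactly when $M$ halts. For the second statement, take the automaton that guesses a monitor and accepts if it is alive. Its number of accepting runs is the number of live timed monitors. ∎

## 4. Shared clocks: proof of Theorem 1

### The network

The automaton $A_1$ has one clock $x$ and three locations. The initial location $\ell_0$ has invariant $x<1$, the location $\ell_1$ has invariant $x\le1$, and $\ell_f$ is a sink. The edges are
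$$\ell_0\xrightarrow{x>0,\ b,\ x:=0}\ell_1,\qquad 
\ell_1\xrightarrow{x=1,\ b,\ x:=0}\ell_1,\qquad
\ell_1\xrightarrow{c,\ x:=0}\ell_f .$$
Thus $A_1$ chooses a phase $\beta\in(0,1)$ and performs its local action $b$ at times $\beta,\beta+1,\dots$. From time 1 until $c$ occurs, we have $x\in\{0,1\}$ exactly when the current phase is $\beta$.

The automaton $A_2$ has local alphabet $\Delta$ and no invariants. Its first event must be $\sharp$ at time 1. After that it behaves as follows.

* Every letter of $\Delta$ is enabled and resets a private clock $y$.
* It runs at most one timed monitor. On $\mathsf{new}_j$ with $x\in\{0,1\}$, it discards the current monitor and starts one of colour $j$. On every other $\Delta$-event it updates the current monitor, if there is one.
* It allows $c$ whenever $y>0$, with one exception. It refuses $c$ if $x=0$ and it has a live monitor of colour 0 whose name clock equals 1. The action $c$ leads to a sink.

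Both automata are deterministic. Let $u$ be the timed word over $\Delta$ read so far. Then $A_2$ runs exactly the live timed monitor named $\beta$, if there is one. Also, $x=0$ implies that the current phase is $\beta$. So after the initial $\sharp$,
$$c\text{ is enabled at time }t\iff y>0\ \text{ and }\ \big(x>0\ \text{ or }\ u(c,t)\notin L_0\big).\tag{1}$$

### If $M$ halts

Obtain $A_1'$ by splitting the $c$-edge of $A_1$ into an edge $c_0$ with guard $x=0$ and an edge $c_1$ with guard $x>0$.

Let $A_2'$ require the initial $\sharp$, maintain $y$, and run the automaton of Lemma 6(a). It allows $c_1$ when $y>0$. It allows $c_0$ when $y>0$ and $u(c,t)\notin L_0$. Both lead to a sink.

No clock is shared or copied. After $c_0$ and $c_1$ are renamed to $c$, both networks are deterministic. By (1), they allow the same steps after the same history. They are therefore strongly timed bisimilar.

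We now check the definition in [2]. It labels each synchronisation with the state reached by the first component, which here is always $(\ell_f,x=0)$. It requires three weak timed bisimilarities, after renaming:

1. between the two networks;
2. between $A_1'$ and $A_1$;
3. between the *contextual systems* of $A_2'$ and $A_2$.

The first has been shown and the second is immediate.

A state of a contextual system is a state of the second component together with a nonempty set $S$ of possible states of the first. A step is allowed if it is possible from some element of $S$. A local action keeps the elements of $S$ that permit it. A delay replaces $S$ by all states that the first component can reach by local moves during that delay.

In our networks every delay is possible, and after the initial $\sharp$ so is every letter of $\Delta$. If moreover $y>0$, a positive delay has elapsed since the last $\Delta$-event. Then $S$ contains a state in $\ell_1$ with $x>0$, and $c$ is possible from it.

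So both contextual systems are bisimilar to the following system. It can always delay, and its first action must be $\sharp$ at time 1. It then allows all of $\Delta$, and allows $c$ exactly when $y>0$. After $c$ it can only delay. This proves (a).

### If $M$ does not halt

Let $K$ be the set of timed words of $A_1\parallel A_2$ that end in $c$. Suppose an implementation of either kind in (b) exists. In the bisimilar case, call a run *accepting* if it ends with a synchronisation. Then:

* **(R1)** Every accepted word belongs to $K$.
* **(R2)** If a run reads $w$ up to time $n$, and $ww'\in K$ with $w'$ beginning after time $n$, then this run extends to an accepting run on $ww'$.

In the bisimilar case, (R2) follows from determinism of the specification. In the language case, it follows from determinism of the implementation. In both cases every word of $K$ is accepted.

Let $D$ be a common denominator of the implementation's constants, and let $A_2'$ have $m$ clocks. Choose $k=m+1$ distinct values $\alpha_i\in(0,1/D)$. Take $n$ and $u=u_{(0,\dots,0)}$ from Lemma 6(b).

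For $\gamma\in(0,1)$, let $w_\gamma$ be $u$ merged with events $b$ at times $\gamma,\gamma+1,\dots,\gamma+n-1$, with ties ordered arbitrarily. Let $w_\gamma'=(b,n+\gamma)(c,n+\gamma)$. By (1),
$$w_\gamma w'_\gamma\in K\iff\gamma\notin\{\alpha_1,\dots,\alpha_k\}.\tag{2}$$

In particular, $A_2'$ has a run $r$ that reads $u$ and ends at time $n$. Fix this run, and consider the last reset times of the $m$ clocks at its end. Some $\alpha=\alpha_i$ is congruent to none of them modulo $1/D$.

Choose an open interval $J$ with $\alpha\in J\subseteq(0,1/D)$ that contains no other $\alpha_j$ and, modulo $1/D$, none of these reset times. Pick $\gamma\in J\setminus\{\alpha\}$. There is an increasing bijection $\rho$ of the reals such that:

* $\rho(t+1/D)=\rho(t)+1/D$ for all $t$;
* $\rho$ is the identity outside $J+\frac1D\mathbb Z$;
* $\rho(\gamma)=\alpha$.

Represent each clock by its reset time, so that copying a clock copies its reset time. Every guard and invariant then compares a difference of two times with a multiple of $1/D$. The map $\rho$ preserves all such comparisons and fixes 0. Hence it maps accepting runs to accepting runs.

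Before the synchronisation the components are independent. We can therefore combine $r$ with a run of $A_1'$ to obtain a run on $w_\gamma$ up to time $n$. By (2) and (R2), it extends to an accepting run on $w_\gamma w'_\gamma$.

Apply $\rho$ to this run. Since $\rho$ fixes $n$ and the $m$ reset times, $\rho(r)$ and $r$ end in the same state of $A_2'$. So we may replace $\rho(r)$ by $r$. The result is an accepting run on $w_\alpha w'_\alpha$, which contradicts (R1) and (2). This proves (b).

The argument used only that $M$ does not halt within $4(m+1)$ steps. A computable bound on $m$ would therefore decide the halting problem. ∎

**Remark on Zeno runs.** The paper [2] assumes that time diverges along every infinite run. Our $A_1$ has this property. To obtain it for $A_2$ as well, make three changes in $A_2$ and $A_2'$:

* guard every $\Delta$-event by $y\ge1$;
* refresh the storing clocks by silent edges, forced by invariants when a clock reaches 1;
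* replace the test "the name clock equals 1" by "the name clock equals 0 or 1".

In Lemma 6(b), spell one letter every second time unit and keep only the first and last $\sharp$, each at distance at least 1 from the other events. States reached by the same timed word at the same time now differ only by pending refreshes, so they are weakly bisimilar. Thus (1), (R1) and (R2) still hold, and the bisimilarities in (a) hold in their weak form. The problem of [2] is therefore undecidable under exactly the conventions of that paper.

## 5. Automatic relations: proof of Theorem 3

Here the enumeration idea takes a particularly short form.

Fix a deterministic Turing machine. Write its configurations as words over an alphabet $\Gamma$, padded with blanks. The successor relation $\vdash$ is automatic and length-preserving. The initial configurations on empty input form a regular set.

A *row* is a word $c_1\mu_1\cdots c_m\mu_m$, where $c_i\in\Gamma^*$ and the *marks* $\mu_i\in\{0,1,2\}$ are new letters. We call $c_i$ the *content* of column $i$. A *block* is a maximal interval of columns whose marks spell a word in $12^*$. A row is *rooted* if it has a block in which every content is an initial configuration.

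For distinct rooted rows $u,v$ whose marks occupy the same positions, put $u\to v$ if

> every block of $u$ contains a block of $v$ such that, in each column of the latter, the content of $v$ is the successor of the content of $u$.

A finite automaton reading $u$ and $v$ together can check this. So $\to$ is an effectively automatic, length-preserving relation.

**Lemma 8.** *If the machine halts after $H$ steps, there is no walk $u_0\to\dots\to u_{H+1}$. If it does not halt, then for every $k$ there are rows $u_1,\dots,u_k$ with $u_i\to u_j$ for all $i<j$.*

*Proof.* Given such a walk, start with a block $B_0$ witnessing that $u_0$ is rooted. The definition of $\to$ gives nested blocks $B_0\supseteq\dots\supseteq B_{H+1}$ of the successive rows. In any column of $B_{H+1}$, the contents of these rows form a computation of $H+1$ steps from an initial configuration. This is impossible.

Now suppose the machine does not halt. Let $C_1\vdash\dots\vdash C_k$ be its first $k$ configurations, padded to equal length. Use one column for each nonempty increasing sequence $\sigma$ over $\{1,\dots,k\}$. Order the columns lexicographically, with each sequence before its extensions. Define column $\sigma$ of row $u_i$ as follows.

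* If $i$ is the $r$-th entry of $\sigma$, the content is $C_r$. The mark is 1 if $i$ is the last entry, and 2 otherwise.
* If $i$ does not occur in $\sigma$, the content is $C_1$ and the mark is 0.

The rows are distinct. Each block of $u_i$ consists of a sequence $\sigma$ ending in $i$ together with all its extensions, and has constant content $C_{|\sigma|}$. The block of the sequence $(i)$ shows that $u_i$ is rooted.

For $j>i$, the block of $\sigma$ in $u_i$ contains the block of $\sigma j$ in $u_j$, whose content is $C_{|\sigma|+1}$. Hence $u_i\to u_j$. ∎

**Proof of Theorem 3.** We ask whether some recognisable relation contains $\to$ and is disjoint from the identity.

Suppose the machine halts. Let $V_i$ be the set of words whose longest outgoing walk has length $i$, for $0\le i\le H$. These sets partition all words. They are regular, because automatic relations have regular preimages of regular sets. They form a proper colouring, and $\bigcup_{i>j}V_i\times V_j$ is a separator.

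Suppose the machine does not halt. The graph then has arbitrarily large cliques, so it has no finite colouring. Let $S=\bigcup_{l\le m}U_l\times U_l'$ contain $\to$, and take $k>2^m$ in Lemma 8. Two rows $u_i,u_j$ with $i<j$ belong to the same sets $U'_l$. Since $(u_i,u_j)\in S$, also $(u_i,u_i)\in S$. So $S$ is not a separator. ∎

The same reduction shows that finite colourability and boundedness of cliques are undecidable for automatic graphs.

To read Theorem 3 as a statement about networks, let two finite-state processes read $u$ and $v$, one letter per time unit, and accept according to their pair of final states. Such a network separates two length-preserving relations exactly when a recognisable relation does.

## 6. A Zielonka theorem for discrete time

### 6.1 Statement

Fix a finite set $P$ of processes and a finite alphabet $\Sigma$. Each action $a$ has a nonempty set $\operatorname{dom}(a)\subseteq P$ of participants. Two actions are *independent* if their domains are disjoint. An additional letter $\tau$, the *tick*, denotes the passage of one time unit.

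For nonempty $X\subseteq P$, let $W_X$ be the set of words over $\tau$ and the actions whose domain lies in $X$. The *duration* of a word is its number of ticks. In integer time, every network of timed automata, with or without shared clocks, defines a regular subset of $W_P$.

A *discrete network* consists of:

* a finite state set $Q_p$, with an initial state, for each process $p$;
* for each action $a$, a transition function on $\prod_{p\in\operatorname{dom}(a)}Q_p$;
* for each $p$, a function on $Q_p$ that is applied at every tick;
* a set of global final states.

Ticks transmit no information. Private integer clocks can be absorbed into the local states. A language is *distributable* if some discrete network accepts it.

Let $Y,Z$ be disjoint. Let $y=y_0\tau\cdots\tau y_T\in W_Y$ and $z=z_0\tau\cdots\tau z_T\in W_Z$, where the $y_i$ and $z_i$ contain no ticks. Define
$$y\parallel z=y_0z_0\,\tau\cdots\tau\,y_Tz_T .$$

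A congruence $\equiv$ on $W_X$ is *good* if it has finite index and satisfies the following two conditions.

* **(G1)** $ab\equiv ba$ for all independent actions $a,b$.
* **(G2)** There is a constant $K$ with the following property. For every partition $X=Y\sqcup Z$ into nonempty sets and every $T$, the matrix of classes $[y\parallel z]$, indexed by the words $y\in W_Y$ and $z\in W_Z$ of duration $T$, has at most $K$ distinct rows.

Condition G2 says that after two groups have been apart for any length of time, a bounded message from one lets the other determine their combined effect. It does not follow from G1. For example, a global finite automaton can check that two processes choose the same bit at every tick, but no discrete network can.

**Theorem 4, precise form.** *A language $L\subseteq W_P$ is distributable if and only if its syntactic congruence is good. For regular $L$ this is decidable, and a network can be computed when one exists.*

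Necessity is direct. Words that induce the same map on global states are syntactically equivalent, which gives finite index and G1. The row of $y$ is determined by the map that $y$ induces on $\prod_{p\in Y}Q_p$, which gives G2.

For sufficiency we give each process its own tick and apply Zielonka's theorem. The difficulty is that a finite network cannot tell which ticks of different processes are simultaneous. We show that an approximate alignment gives the correct answer.

### 6.2 Congruences for groups of processes

**Lemma 9.** *Condition G2 is decidable for finite-index congruences satisfying G1. If $\equiv$ is good on $W_X$ and $X=Y\sqcup Z$, one can compute good congruences on $W_Y$ and $W_Z$ such that the classes of $y$ and $z$ determine the class of $y\parallel z$.*

*Proof.* Write $y\approx y'$ if the two words have the same duration and the same row. By G1,
$$(yy')\parallel(zz')\equiv(y\parallel z)(y'\parallel z')$$
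whenever the right side is defined. Hence $\approx$ is a congruence on $W_Y$.

Encode $y$ by the word $[y_0]\cdots[y_T]$ over the finite set of $\equiv$-classes. This code determines the row. On codes, $\approx$ is automatic, because an automaton can guess the code of a distinguishing word $z$.

The lexicographically least codes of the $\approx$-classes therefore form a computable regular language. (Least representatives are also the standard tool for deciding recognisability.) For this partition, G2 says that the language has a bounded number of words of each length. This property, *slenderness*, is decidable for regular languages [14].

Now assume G2. For each duration, number the rows in the order of their least codes, and let $i(y)\le K$ be the number of the row of $y$. Define $j(z)$ symmetrically. Let $\Theta_T$ be the table that gives $[y\parallel z]$ from $(i(y),j(z))$ at duration $T$. Only finitely many tables are possible.

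Colour a word $y$ of duration $T$ by $(i(y),\Theta_T)$. Each colour class is effectively regular, since on codes it is first-order definable from automatic relations. Let $\equiv_Y$ be the coarsest congruence refining this colouring. It is computable and has finite index. Define $\equiv_Z$ symmetrically. The colours of $y$ and $z$ determine $[y\parallel z]$.

It remains to show that $\equiv_Y$ is good. The congruence $\approx$ refines the colouring, so it refines $\equiv_Y$. This gives G1.

For G2, let $Y=Y_1\sqcup Y_2$. Suppose $v,v'\in W_{Y_1}$ have the same row for the partition $(Y_1,X\setminus Y_1)$ of $X$. Then $v\parallel w\approx v'\parallel w$ for every $w\in W_{Y_2}$ of their duration. So $v$ and $v'$ have the same row for $\equiv_Y$. ∎

Assume from now on that the syntactic congruence $\equiv_P$ of $L$ is good. Define $\equiv_Y$ by downward induction on $|Y|$, as the intersection of the congruences on $W_Y$ that Lemma 9 supplies from all $\equiv_X$ with $X\supsetneq Y$. Finite intersections of good congruences are good. We obtain
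$$y\equiv_Yy',\quad z\equiv_Zz'\quad\Longrightarrow\quad y\parallel z\equiv_{Y\cup Z}y'\parallel z'\tag{3}$$
whenever both merges are defined.

Let $N$ bound the indices of all these congruences, and put $\pi=N!$. A word is *long* if its duration is at least $N$, and *short* otherwise.

Every long word $x\in W_X$ has an equivalent word $x^+$ with the same set of letters and with duration greater by $\pi$. To see this, consider the empty prefix and the prefixes ending at the first $N$ ticks. Two of them are equivalent. The factor between them has a duration dividing $\pi$ and can be repeated. Fix such an $x^+$ for each $X$ and $x$, and call it the *stretch* of $x$.

Finally, keeping $N$ and $\pi$ fixed, refine each $\equiv_X$ so that equivalent words either have equal durations or are both long with durations congruent modulo $\pi$. This preserves finite index, G1, property (3) and $x^+\equiv_Xx$. Each class is now either short or long.

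### 6.3 Inserting time along a cut

Introduce local ticks $\tau_p$ with domain $\{p\}$. A *trace* is a word over $\Sigma$ and the local ticks, taken up to commuting adjacent letters with disjoint domains. For $w\in W_X$, let $\langle w\rangle_X$ be the trace obtained by replacing each $\tau$ with $\prod_{p\in X}\tau_p$. We omit the subscript when it is clear. Note that $\langle y\parallel z\rangle=\langle y\rangle\langle z\rangle$.

A trace is *timely* if:

* all processes have the same total number of ticks;
* at each action, all participants have had the same number of ticks, called the *time* of that action.

Sorting the actions by time shows that the timely traces are exactly the traces $\langle w\rangle_P$. The word $w$ is unique up to commuting independent actions. So a timely trace $t$ has a well-defined $\equiv_P$-class $[t]$.

In a timely trace $u\langle x\rangle_Xv$, the displayed factor is *level* if all processes of $X$ have equally many ticks in $u$.

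Call $x\in W_X$ *connected* if joining any two processes that share an action of $x$ gives a connected graph on $X$. A connected factor of a timely trace is level, since two processes that share one of its actions must enter it at the same time.

**Lemma 10 (exchange).** *Let $t=u\langle x\rangle_Xv$ be timely, with $x$ long and level. If $x'\equiv_Xx$ has the same duration as $x$, then $t'=u\langle x'\rangle_Xv$ is timely and $[t']=[t]$.*

*Proof.* The trace $t'$ is timely because the factor is level and its duration is unchanged.

Let the factor run from time $s$ to time $s'>s$. The actions of $u$ with times in $(s,s']$, and those of $v$ with times in $[s,s')$, involve no process of $X$. Collect them into a word $y\in W_{P\setminus X}$ of duration $s'-s$. Sorting by time gives
$$t=\langle w\,(x\parallel y)\,w'\rangle_P,\qquad t'=\langle w\,(x'\parallel y)\,w'\rangle_P$$
with the same $w$ and $w'$. Now apply (3). If $X=P$, omit $y$. ∎

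The next lemma is the key step. All processes can insert $\pi$ time units without changing the class, even if different groups insert them at very different times.

**Lemma 11.** *Let $t=u\langle x_1\rangle_{X_1}\cdots\langle x_r\rangle_{X_r}v$ be timely, where the $X_i$ partition $P$ and each $x_i$ is long and level. Replace each $x_i$ by an equivalent word $x_i'$ whose duration is greater by $\pi$. The resulting trace $t'$ is timely, and $[t']=[t]$.*

*Proof.* The new factors are level and every process enters $v$ exactly $\pi$ ticks later, so $t'$ is timely.

We use induction on $r$. If $r=1$, then $u$ and $v$ are timely, and the claim holds because $\equiv_P$ is a congruence.

Let $r\ge2$, and number the factors so that their end times satisfy $s_1\le s_2\le\cdots$. Every process outside $X_1$ enters $v$ at time at least $s_2$. So within $v$, the processes of $X_1$ communicate only with each other before time $s_2$. Hence $v=\langle y\rangle_{X_1}v'$ for a word $y$ of duration $s_2-s_1$.

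Write $x_1y=f_1g_1$ and $x_2=f_2g_2$, where $g_1$ and $g_2$ have duration $N$. Then
$$t=u\langle f_1\rangle\langle f_2\rangle\ \langle g_1\parallel g_2\rangle\langle x_3\rangle\cdots\langle x_r\rangle\ v'.$$
The factor $g_1\parallel g_2$ is long. It is level because both parts start at time $s_2-N$.

In $t'$, use Lemma 10 to exchange $x_1'y$ for $f_1g_1^+$, and then $x_2'$ for $f_2g_2^+$. This shows that $t'$ has the same class as
$$u\langle f_1\rangle\langle f_2\rangle\ \langle g_1^+\parallel g_2^+\rangle\langle x_3'\rangle\cdots\langle x_r'\rangle\ v'.$$
By (3), $g_1^+\parallel g_2^+\equiv g_1\parallel g_2$. The induction hypothesis for the $r-1$ groups $X_1\cup X_2,X_3,\dots,X_r$ finishes the proof. ∎

A *boxing* of a trace expresses it as a product of single letters and *boxes* $\langle x\rangle_X$, where $x$ is long and connected. An *inflation* stretches each box some number of times, possibly zero. Different boxes may be stretched by different amounts.

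**Lemma 12.** *If a boxed trace $t$ and an inflation $t'$ of it are both timely, then $[t]=[t']$.*

*Proof.* At any point of the product, define the *delay* of a process as the total number of stretches applied to the earlier boxes involving it.

Both traces are timely, and the boxes are level in both because they are connected. So the participants of each factor enter it with a common delay $d$ and leave it with a common delay $d'\ge d$. All processes end with the same delay $D$.

For $0\le j\le D$, let $t_j$ be the inflation that stretches each box $\min(d',j)-\min(d,j)$ times. Its delays are the original delays truncated at $j$, so $t_j$ is timely. Also $t_0=t$ and $t_D=t'$.

To pass from $t_j$ to $t_{j+1}$, we stretch once more the boxes with $d\le j<d'$. Each process belongs to exactly one of these boxes. Every other factor is either *early* ($d'\le j$) or *late* ($d>j$).

On each process, the early factors precede its selected box and the late factors follow it. So $t_j$ is the product of the early factors, then the selected boxes, then the late factors. Lemma 11 gives $[t_j]=[t_{j+1}]$. ∎

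### 6.4 Constructing the network

A set of traces is *recognisable* if the words representing its elements form a regular language. We use two classical effective results; see [8] for both.

* Recognisable trace languages contain the finite sets and are closed under Boolean operations and product. If $R$ is recognisable and the letters of each trace in $R$ induce a connected subgraph of the dependence graph, then $R^*$ is recognisable (Métivier [11], Ochmański [13]).
* Every recognisable trace language is accepted by a finite deterministic asynchronous automaton. In such an automaton, each letter reads and updates only the states of its participants, and acceptance is by global final states (Zielonka [16]).

For each $X$ and each $\equiv_X$-class $\sigma$, we define a trace language $R_X(\sigma)$ by induction on $|X|$. If $|X|=1$, put $R_X(\sigma)=\{\langle w\rangle_X:w\in\sigma\}$. If $|X|\ge2$, define three languages.

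* $D_X(\sigma)$ is the union of the products $R_Y(\sigma_1)R_Z(\sigma_2)$ such that $X=Y\sqcup Z$ and $y\parallel z\in\sigma$ for some $y\in\sigma_1$, $z\in\sigma_2$ of equal duration.
* $C_X(\sigma)$ consists of the traces in $\bigcup_{\sigma'[a]=\sigma}D_X(\sigma')\,a$ whose actions connect all of $X$. Here $a$ ranges over the actions with domain in $X$.
* $R_X(\sigma)$ is the union of the products
$$C_X(\sigma_1)\cdots C_X(\sigma_m)\,D_X(\sigma_{m+1})$$
with $m\ge0$ and $\sigma_1\cdots\sigma_{m+1}=\sigma$.

These languages are effectively recognisable. For $D_X$ and $C_X$ this follows from the closure properties, since connectedness depends only on the set of letters. For $R_X$, apply state elimination to the finite graph whose vertices are the classes and which has an edge from $\eta$ to $\eta\sigma$ labelled $C_X(\sigma)$. Star is then applied only to sets of traces that connect all of $X$, so the first classical result applies.

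**Lemma 13.** *If $w\in\sigma$, then $\langle w\rangle_X\in R_X(\sigma)$.*

*Proof.* Use induction on $|X|$. The case $|X|=1$ holds by definition. Otherwise, cut $w$ greedily as $v_1a_1\cdots v_ma_mv_{m+1}$, where each $v_i$ is disconnected and each $v_ia_i$ is connected. Up to commuting independent actions, a disconnected word is a merge $y\parallel z$ for some partition of $X$. By induction, $\langle v_i\rangle\in D_X([v_i])$, and the claim follows. ∎

Say that a trace $t$ *fits* a $\equiv_X$-class $\sigma$ if one of the following holds.

* The class $\sigma$ is short, and $t=\langle w\rangle_X$ for some $w\in\sigma$.
* The class $\sigma$ is long, and $t$ has a boxing with this property: for every sufficiently large $T$ congruent modulo $\pi$ to the durations in $\sigma$, some inflation equals $\langle w\rangle_X$ for a word $w\in\sigma$ of duration $T$.

**Lemma 14.** *Every trace in $R_X(\sigma)$ fits $\sigma$.*

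*Proof.* By the construction of $R_X$, it suffices to prove three facts.

First, $\langle w\rangle_X$ fits $[w]$. This is immediate if $w$ is short. If $w$ is long, take its connected components as boxes and stretch them all equally often. By (3), the class is unchanged.

Second, suppose $t_1$ and $t_2$ fit classes $\sigma_1$ and $\sigma_2$ over $Y$ and $Z$, as in the definition of $D_X(\sigma)$. These classes are either both short with equal durations, or both long with congruent durations. In the long case, inflate both traces to the same duration $T$. In both cases, (3) shows that $t_1t_2$ fits $\sigma$.

Third, suppose $t_1$ and $t_2$ fit classes $\sigma_1$ and $\sigma_2$ over the same set $X$. Then $t_1t_2$ fits $\sigma_1\sigma_2$. If both classes are short, this is the first fact. Otherwise, write any short factor as a product of letters, and inflate the long factors so that the durations add up to $T$. ∎

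**End of the proof of Theorem 4.** Let $R$ be the union of the sets $R_P(\sigma)$ over the classes $\sigma\subseteq L$. If $w\in L$, then $\langle w\rangle_P\in R$ by Lemma 13.

Conversely, suppose $\langle w\rangle_P\in R_P(\sigma)$ with $\sigma\subseteq L$. By Lemma 14, either this trace or one of its inflations equals $\langle w'\rangle_P$ for some $w'\in\sigma$. Both traces are timely, so Lemma 12 gives $w\in\sigma$. Therefore
$$L=\{w:\langle w\rangle_P\in R\}.$$

Apply Zielonka's theorem to $R$, and use the transition on $\tau_p$ as the tick function of process $p$. The resulting discrete network accepts $L$. Every step is effective. Condition G1 is a finite check, and G2 is decidable by Lemma 9. ∎

**Scope.** Like Zielonka's theorem, Theorem 4 concerns languages accepted by global final states. We do not decide the existence of bisimilar discrete-time implementations with deadlines, and we do not determine the complexity of the construction.
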